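\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\id{\mathrm{id}}
\newcommand\omin{\otimes_{\rm min}}
\newcommand\omax{\otimes_{\rm max}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title{The weak expectation property via three symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Farenick, Kavruk, Paulsen and Todorov that characterises the weak expectation property (WEP) through noncommutative cubes and tridiagonal liftings. The argument works directly with Lance's definition, and needs neither Kirchberg's theorems nor the lifting property of free products. It also gives the characterisation of WEP by Riesz decomposition.
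\end{abstract}
\maketitle

\section{Introduction}

In this paper we prove by elementary means the main theorem of Farenick, Kavruk, Paulsen and Todorov \cite[Theorem 4.3]{fkpt}. A unital C*-algebra $\cl A$ has Lance's \emph{weak expectation property} (WEP) \cite{lance} if, whenever $\cl A$ is faithfully and unitally represented on a Hilbert space $H$, some completely positive map $\Phi:\cl B(H)\to\cl A''$ fixes $\cl A$ pointwise. The theorem says that this can be tested on a single operator system, the noncommutative cube $NC(n)$, for any one $n\geq 3$. The test can be phrased either as an equality of tensor products or as a lifting problem for tridiagonal matrices (see Theorem \ref{th_main}).

The original proof goes through full group C*-algebras. It uses Kirchberg's description of WEP in terms of $C^*(\bb F_\infty)$ and his theorem on tensor products of algebras having WEP and the local lifting property \cite{kirchberg1993,kirchberg1994}. It also uses the lifting property of free products, an embedding of $\bb F_\infty$ into $\bb Z_2*\bb Z_2*\bb Z_2$, and several results on quotients and tensor products of operator systems. Kavruk's earlier characterisation of WEP by Riesz interpolation \cite{kavruk} rests on Kirchberg's work as well. Goldbring and Sinclair \cite[Theorem 5.5]{gs} and Lupini \cite{lupini} later found other proofs of the interpolation characterisation. Their statements allow arbitrarily many inequalities, so they do not give a test of fixed size such as $NC(3)$.

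Our technique is to compare all the conditions with one explicit cone, and then to build the weak expectation by hand. Given symmetries $v_1,\dots,v_m$ in $\cl A'$, we place them along the diagonal of a single symmetry on $H^m$ and add two reflections of the index set. An operator that commutes with these three symmetries has constant diagonal, and its diagonal entry commutes with every $v_j$. This observation replaces all the group C*-algebra theory listed above. What remains is Arveson's extension theorem, multiplicative domains, and standard facts about weak topologies. The same argument gives the Riesz decomposition theorem \cite[Theorem 6.4]{fkpt}.

Several ingredients have a history. Obtaining a weak expectation by extending a map on a tensor product goes back to Lance \cite{lance}, and the use of multiplicative domains to work only with the span of unitary generators is Pisier's \cite{pisier}. The description of the dual of $NC(n)$ used in Lemma \ref{l_dec} appears in \cite[Section 5]{fkpt}, where it is also attributed to Ozawa \cite{ozawa}. Positivity criteria like those of Lemmas \ref{l_dec} and \ref{l_cone} are in \cite{kavruk} and \cite[Proposition 6.2]{fkpt}. The convexity argument that passes from $\cl A^{**}$ to $\cl A$ is standard; see, for example, \cite{lupini}. Encoding many operators in a few is an old idea: Davis generated $\cl B(\ell^2)$ by three projections \cite{davis}, and Scherer \cite{scherer} and Harris \cite{harris} have recently used matrix encodings to construct three-dimensional operator systems. Our contribution is to apply such an encoding to the commutant, and so to obtain a direct proof of the whole theorem.

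\section{Operator System Preliminaries}\label{s_prel}

In this section we fix notation and state the results that will be used. As in \cite{fkpt}, the C*-algebras are unital, so that they are operator systems. A \emph{symmetry} is a selfadjoint unitary. We write $\epsilon$ for $\epsilon 1$, and call $x$ \emph{strongly positive}, written $x\gg0$, if $x\geq\delta$ for some $\delta>0$. The ampliations of a linear map $\phi$ are denoted by $\phi^{(k)}$.

Let $\cl S$ and $\cl T$ be operator systems. We identify $M_k(\cl S\otimes\cl T)$ with $\cl S\otimes M_k(\cl T)$, and use the following definitions from \cite{kptt1,kptt2}.

\smallskip

(a) \emph{The minimal tensor product.} If $\cl S\subseteq\cl B(K)$ and $\cl T\subseteq\cl B(H)$, then $\cl S\omin\cl T$ carries the matrix order inherited from $\cl B(K\otimes H)$. It does not depend on the representations chosen.

\smallskip

(b) \emph{The maximal tensor product.} Let $D_k$ be the convex cone generated by the elements $\alpha^*(P\otimes Q)\alpha$, where $P\in M_l(\cl S)_+$, $Q\in M_m(\cl T)_+$ and $\alpha\in M_{lm,k}(\bb C)$. Then $X\in M_k(\cl S\omax\cl T)_+$ means that $X+\epsilon\in D_k$ for all $\epsilon>0$. Such an $X$ is positive in the minimal tensor product too.

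\smallskip

(c) \emph{Complete quotient maps.} A unital completely positive surjection $q:\cl S\to\cl T$ is a complete quotient map if it induces a complete order isomorphism $\cl S/\ker q\to\cl T$. By the definition of the quotient cones, this means that $X+\epsilon$ has a positive pre-image under $q^{(k)}$ whenever $k\in\bb N$, $X\in M_k(\cl T)_+$ and $\epsilon>0$.

\smallskip

We need three textbook facts \cite[Theorems 7.5, 3.18 and 7.4]{paulsen}.

\smallskip

(A) \emph{Arveson's extension theorem.} A completely positive map from an operator subsystem of a C*-algebra into $\cl B(H)$ has a completely positive extension to the C*-algebra.

\smallskip

(B) \emph{Multiplicative domains.} If $\Theta$ is a unital completely positive map between C*-algebras, and both $u$ and $\Theta(u)$ are unitary, then $\Theta(ux)=\Theta(u)\Theta(x)$ and $\Theta(xu)=\Theta(x)\Theta(u)$ for all $x$.

\smallskip

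(C) \emph{Compactness.} The unital completely positive maps from a C*-algebra into $\cl B(H)$ form a compact set in the point-weak* topology.

\smallskip

Let $G_n$ be the free product of $n$ copies of $\bb Z_2$, with generators $h_1,\dots,h_n$. Thus any $n$ symmetries on a Hilbert space determine a representation of the full group C*-algebra $C^*(G_n)$. The \emph{noncommutative $n$-cube} is the operator system
$$NC(n)={\rm span}\{1,h_1,\dots,h_n\}\subseteq C^*(G_n).$$
It is spanned by the projections $p_i^\pm=\frac12(1\pm h_i)$. Let $\cl T_{n+1}\subseteq M_{n+1}$ be the operator system of tridiagonal matrices. The map $\rho:\cl T_{n+1}\to NC(n)$ of \cite{fkpt} is the unital linear surjection given on matrix units by
$$\rho(E_{j,j})=\frac{1}{n+1},\qquad \rho(E_{i,i+1})=\rho(E_{i+1,i})=\frac{h_i}{n+1}.$$

\section{WEP and Noncommutative $n$-Cubes}\label{s_cubes}

For a unital C*-algebra $\cl B$, set
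$$\cl P_n(\cl B)=\Big\{\sum_{i,\pm}p_i^\pm\otimes b_i^\pm\ :\ b_i^\pm\in\cl B_+\Big\},$$
where the sum is over $i=1,\dots,n$ and both signs. This is a convex cone of positive elements of $NC(n)\omin\cl B$. It contains $1\otimes\cl B_+$, since $p_1^++p_1^-=1$.

\begin{lemma}\label{l_dec}
Every positive element $X$ of $NC(n)\omin\cl B(H)$ belongs to $\cl P_n(\cl B(H))$.
\end{lemma}

\begin{proof}
The map $f\mapsto(f(p_i^\pm))_{i,\pm}$ identifies the linear functionals on $NC(n)$ with the operator system
$$\cl E=\{(\lambda_i^\pm)\in\bb C^{2n}:\lambda_1^++\lambda_1^-=\cdots=\lambda_n^++\lambda_n^-\}.$$
A positive element of $M_m(\cl E)$ is then a linear map $f:NC(n)\to M_m$ with $-f(1)\leq f(h_i)\leq f(1)$ for all $i$. For such an $f$ we can write $f(h_i)=f(1)^{1/2}t_if(1)^{1/2}$ with selfadjoint contractions $t_i\in M_m$. Let $\sigma$ be the representation of $C^*(G_n)$ determined by the symmetries
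$$\sigma(h_i)=\begin{pmatrix}t_i&(1-t_i^2)^{1/2}\\ (1-t_i^2)^{1/2}&-t_i\end{pmatrix},\quad\mbox{and let}\quad V=\begin{pmatrix}f(1)^{1/2}\\0\end{pmatrix}.$$
Then $f=V^*\sigma(\cdot)V$ on $NC(n)$, so $(f\otimes\id)(X)\geq0$.

This shows that $f\mapsto(f\otimes\id)(X)$ is a completely positive map from $\cl E$ into $\cl B(H)$. Extend it to $\bb C^{2n}$ by (A), and let $b_i^\pm\geq0$ be the images of the standard basis vectors. Then $(f\otimes\id)(X)=\sum_{i,\pm}f(p_i^\pm)b_i^\pm$ for every functional $f$, and hence $X=\sum_{i,\pm}p_i^\pm\otimes b_i^\pm$.
\end{proof}

\begin{lemma}\label{l_cone}
Let $\cl A$ be a unital C*-algebra and $\cl B=M_k(\cl A)$.
\begin{enumerate}
\item[(i)] The cone $D_k$ in the definition of $NC(n)\omax\cl A$ equals $\cl P_n(\cl B)$.
\item[(ii)] Every element of $\cl P_n(\cl B)$ is the image under $\rho\otimes\id$ of a positive element of $\cl T_{n+1}\omin\cl B$.
\item[(iii)] If $T\in\cl T_{n+1}\omin\cl B$ is positive, then $(\rho\otimes\id)(T)+\epsilon\in\cl P_n(\cl B)$ for all $\epsilon>0$.
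\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $\cl P_n(\cl B)\subseteq D_k$. Conversely, by Lemma \ref{l_dec} any $P\in M_l(NC(n))_+$ has the form $\sum_{i,\pm}p_i^\pm\otimes b_i^\pm$ with $b_i^\pm\in(M_l)_+$. For $Q\in M_m(\cl A)_+$ and $\alpha\in M_{lm,k}(\bb C)$ we get
$$\alpha^*(P\otimes Q)\alpha=\sum_{i,\pm}p_i^\pm\otimes\alpha^*(b_i^\pm\otimes Q)\alpha\in\cl P_n(\cl B).$$

(ii) Let $r$ be a row of length $n+1$ over $\cl B$, with entries $x,y$ in positions $i,i+1$ and zeros elsewhere. Then $r^*r$ is positive and tridiagonal, and
\begin{equation}\label{eq_row}
(n+1)(\rho\otimes\id)(r^*r)=p_i^+\otimes(x+y)^*(x+y)+p_i^-\otimes(x-y)^*(x-y).
\end{equation}
Taking $y=\pm x$ produces every $p_i^\pm\otimes b$ with $b\in\cl B_+$.

(iii) By \eqref{eq_row}, it is enough to write $S=T+\epsilon$ as a sum of matrices $r^*r$ of the above kind. This is the Cholesky factorisation. If
$$r=(S_{1,1}^{1/2},\,S_{1,1}^{-1/2}S_{1,2},\,0,\dots,0),$$
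then $S-r^*r=0\oplus S'$, where the Schur complement $S'$ is again tridiagonal and strongly positive. Repeat with $S'$. The process ends with a row supported in the last position.
\end{proof}

\begin{theorem}\label{th_main}
For a unital C*-algebra $\cl A$ and $n\in\bb N$, the following are equivalent:
\begin{enumerate}
\item[(1)] $NC(n)\omin\cl A=NC(n)\omax\cl A$;
\item[(2)] $\rho\otimes\id:\cl T_{n+1}\omin\cl A\to NC(n)\omin\cl A$ is a complete quotient map.
\end{enumerate}
They hold whenever
\begin{enumerate}
\item[(3)] $\cl A$ has WEP,
\end{enumerate}
and for $n\geq3$ all three conditions are equivalent.
\end{theorem}

\begin{proof}
Consider the condition
\begin{equation}\tag{$*$}
\begin{gathered}
X+\epsilon\in\cl P_n(M_k(\cl A))\ \mbox{ for all } k\in\bb N,\ \epsilon>0\\
\mbox{and all positive } X\in NC(n)\omin M_k(\cl A).
\end{gathered}
\end{equation}
By Lemma \ref{l_cone}(i), it is equivalent to (1). By Lemma \ref{l_cone}(iii), the unital surjection in (2) is completely positive. Parts (ii) and (iii) of that lemma, together with (c), then show that $(*)$ is equivalent to (2).

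\smallskip

(3) $\Rightarrow(*)$. Let $\cl A\subseteq\cl B(H)$ be the universal representation, and let $\Phi:\cl B(H)\to\cl A''=\cl A^{**}$ be a completely positive map fixing $\cl A$. Put $\cl B=M_k(\cl A)$ and let $X\in NC(n)\omin\cl B$ be positive. Decompose $X$ over $M_k(\cl B(H))$ by Lemma \ref{l_dec} and apply $\id\otimes\Phi^{(k)}$. This gives $X\in\cl P_n(\cl B^{**})$.

Identify $NC(n)\otimes\cl B$ with the Banach space $\cl B^{n+1}$ by means of the basis $1,h_1,\dots,h_n$. By Kaplansky's density theorem, $\cl B_+$ is weak* dense in $(\cl B^{**})_+$. So $X$ lies in the weak closure of the convex set $\cl P_n(\cl B)$, and hence in its norm closure. Given $\epsilon>0$, choose $Y\in\cl P_n(\cl B)$ with
$$X-Y=1\otimes c_0+\sum_{i=1}^nh_i\otimes c_i,\qquad\sum_{i=0}^n\|c_i\|\leq\epsilon.$$
The $c_i$ are selfadjoint, and
$$X+\epsilon=Y+\sum_{i,\pm}p_i^\pm\otimes(\|c_i\|\pm c_i)+1\otimes\Big(\epsilon+c_0-\sum_{i=1}^n\|c_i\|\Big)\in\cl P_n(\cl B).$$

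\smallskip

$(*)\Rightarrow$ (3), for $n\geq3$. Let $\cl A\subseteq\cl B(H)$ be any faithful unital representation, and let $(v_j)_{j\in\bb Z_m}$ be a finite family of symmetries in $\cl A'$. On $H^m=\ell^2(\bb Z_m,H)$ define symmetries by
$$(s_1\xi)(j)=\xi(-j),\qquad(s_2\xi)(j)=\xi(1-j),\qquad(s_3\xi)(j)=v_j\xi(j),$$
and put $s_i=1$ for $3<i\leq n$. They all commute with $\pi(a)={\rm diag}(a,\dots,a)$ for $a\in\cl A$. Define a unital linear map $\theta:NC(n)\omin\cl A\to\cl B(H^m)$ by
$$\theta(1\otimes a)=\pi(a),\qquad\theta(h_i\otimes a)=s_i\pi(a).$$
For $b\in M_k(\cl A)_+$, the operator $\theta^{(k)}(p_i^\pm\otimes b)$ is a product of two commuting positive operators. Thus $\theta^{(k)}$ is positive on $\cl P_n(M_k(\cl A))$, and $(*)$ shows that $\theta$ is completely positive. By (A), it extends to a unital completely positive map
$$\Theta:C^*(G_n)\omin\cl B(H)\to\cl B(H^m).$$

Let $x\in\cl B(H)$. Both $h_i\otimes1$ and $\Theta(h_i\otimes1)=s_i$ are unitary, so by (B) the $m\times m$ operator matrix $\Theta(1\otimes x)$ commutes with every $s_i$. As it commutes with the cyclic shift $s_1s_2$, its diagonal entries are all equal; call their common value $\Phi(x)$. As it commutes with $s_3$, we have $\Phi(x)v_j=v_j\Phi(x)$ for every $j$. Being a compression of $\Theta(1\otimes\cdot)$, the map $\Phi:\cl B(H)\to\cl B(H)$ is unital and completely positive, and it fixes $\cl A$.

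For a symmetry $v\in\cl A'$, let $F_v$ be the set of unital completely positive maps on $\cl B(H)$ that fix $\cl A$ and whose range commutes with $v$. These sets are point-weak* closed, and we have just shown that any finitely many of them intersect. By (C), some $\Phi$ belongs to them all. The symmetries of the von Neumann algebra $\cl A'$ span a norm dense subspace of it, so $\Phi$ takes values in $\cl A''$. Hence $\cl A$ has WEP.
\end{proof}

\section{Riesz decomposition}\label{s_riesz}

In this section we recover \cite[Theorem 6.4]{fkpt} by writing condition $(*)$ in a different basis. For selfadjoint elements $a_1,a_2,b_1,\dots,b_r$ of a unital C*-algebra, consider the following system in the unknowns $x_1,\dots,x_r$:
\begin{equation}\label{eq_riesz}
x_i\gg0,\quad x_i\gg b_i\quad(1\leq i\leq r),\qquad a_1,a_2\gg x_1+\cdots+x_r.
\end{equation}
Here $x\gg y$ means $x-y\gg0$.

\begin{definition}
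A unital C*-subalgebra $\cl A\subseteq\cl B(H)$ has the \emph{complete $r$-Riesz decomposition property in $\cl B(H)$} if, for every $k$, each system \eqref{eq_riesz} with data in $M_k(\cl A)$ that is solvable in $M_k(\cl B(H))$ is solvable in $M_k(\cl A)$.
\end{definition}

\begin{theorem}
For a unital C*-subalgebra $\cl A\subseteq\cl B(H)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cl A$ has WEP;
\item[(ii)] $\cl A$ has the complete $2$-Riesz decomposition property in $\cl B(H)$;
\item[(iii)] $\cl A$ has the complete $r$-Riesz decomposition property in $\cl B(H)$ for all $r\in\bb N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th_main} and its proof, it suffices to show that the complete $r$-Riesz decomposition property is equivalent to $(*)$ for $n=r+1$. The projections $p_1^+,\dots,p_r^+,p_n^+,p_n^-$ form a basis of $NC(n)$. So, for a unital C*-algebra $\cl B$, the data of \eqref{eq_riesz} correspond bijectively to the selfadjoint elements
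$$X=p_n^+\otimes a_1+p_n^-\otimes a_2-\sum_{i=1}^rp_i^+\otimes b_i\in NC(n)\otimes\cl B.$$
Substituting $p_i^-=p_n^++p_n^--p_i^+$, we see that $X=\sum_{i,\pm}p_i^\pm\otimes c_i^\pm$ exactly when, with $x_i=c_i^-$ for $i\leq r$,
$$c_i^+=x_i-b_i\quad(i\leq r),\qquad c_n^+=a_1-\sum_{i=1}^rx_i,\qquad c_n^-=a_2-\sum_{i=1}^rx_i.$$
Thus \eqref{eq_riesz} is solvable in $\cl B$ if and only if the $c_i^\pm$ can all be chosen strongly positive. Since $\sum_{i,\pm}p_i^\pm=n$, this means that $X-\delta\in\cl P_n(\cl B)$ for some $\delta>0$.

When $\cl B=M_k(\cl B(H))$, Lemma \ref{l_dec} shows that the last condition is just $X\gg0$ in the minimal tensor product. The complete $r$-Riesz decomposition property therefore says that, for every $k$, each strongly positive $X\in NC(n)\omin M_k(\cl A)$ satisfies $X-\delta\in\cl P_n(M_k(\cl A))$ for some $\delta>0$. Applying this to $X+\epsilon$, with $X\geq0$, gives $(*)$. Conversely, if $(*)$ holds and $X\geq2\delta$, then $X-\delta=(X-2\delta)+\delta\in\cl P_n(M_k(\cl A))$.
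\end{proof}

\end{document}
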